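# Matching upper and lower bounds in the Lindeberg–Feller theorem, and Zolotarev's problem for independent random vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate from both sides the error, over convex sets, of the normal approximation to sums of independent and individually small random vectors in $\mathbb R^d$. Only second moments are assumed, the summands need not be identically distributed, no constant depends on their laws, and there is no additive remainder.

Up to a constant factor, the error is at most the sum of two terms. One is a norm of the deviations of the single summands from normality, and the other measures the peaks of characteristic functions. Conversely, both terms are bounded by the largest error among the subsums carrying a fixed fraction of the covariance. For identical summands, the error at each sample size is enclosed between the values of one functional at two proportional sample sizes.

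Consequences include a Lindeberg–Feller criterion for every prescribed rate, and an extension of Mattner's Berry–Esseen theorem for summands Zolotarev-close to normal to nonidentical summands, to infinite third moments, and to all dimensions. The main tool is an inequality for convolutions of differences of laws.

## 1. Introduction, from Zolotarev's problem to the two-sided Theorem 1.1

### 1.1. Aim

Zolotarev (1965) began the search for error bounds in the central limit theorem that are small when the summands are numerous, and also when they are nearly normal. Mattner (2024, Problem 1.1), whose paper is our starting point, asks for such a bound with a distance to normality that is as weak as possible. He also points out how little is known about lower bounds.

Our aim is Theorem 1.1, a bound that admits a converse. Corollary 1.5 derives from it a bound in terms of Zolotarev's $\zeta$ distances. Readers who know the background need only subsections 1.2 and 1.5 before turning to the proofs.

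### 1.2. Some notation and conventions

We write convolution of bounded signed measures on $\mathbb R^d$ as juxtaposition, and $\widehat M(t)=\int e^{i\langle t,x\rangle}\,dM(x)$. With $\mathcal C$ the class of convex Borel sets, let
$$\|M\|:=\sup_{C\in\mathcal C}|M(C)|,\qquad \nu_0(M):=|M|(\mathbb R^d),\qquad w(M):=\int(1+|x|)^2\,d|M|(x).$$
We use without comment that $\|M\|\le\nu_0(M)\le w(M)$, that $\nu_0$ and $w$ are submultiplicative, and that $\|MM'\|\le\|M\|\,\nu_0(M')$. For $d=1$ and $M(\mathbb R)=0$, the Kolmogorov norm satisfies $\|M\|_{\rm K}\le\|M\|\le2\|M\|_{\rm K}$.

Symmetric matrices are ordered as quadratic forms, and a number $s$ also stands for $s$ times the identity matrix. The centred normal law with *covariance* $\Sigma$ is $\mathrm N_\Sigma$, and $\mathrm N:=\mathrm N_1$.

Throughout, $P_1,\dots,P_n$ are centred laws on $\mathbb R^d$ whose covariances satisfy $\Sigma_1+\dots+\Sigma_n=1$. We put
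$$\sigma_j^2:=\operatorname{tr}\Sigma_j,\qquad Q_j:=\mathrm N_{\Sigma_j},\qquad M_j:=P_j-Q_j,$$
and for $I\subseteq\{1,\dots,n\}$
$$P_I:=\prod_{j\in I}P_j,\qquad Q_I:=\prod_{j\in I}Q_j,\qquad \Sigma_I:=\sum_{j\in I}\Sigma_j,\qquad G_I:=\sum_{j\in I}M_jQ_{I\setminus\{j\}}.$$
Thus $G_I$ is the part of $P_I-Q_I$ that is linear in the $M_j$.

The letter $c$ denotes finite positive constants, which may change from place to place. Unless further arguments are shown, they depend only on $d$ and, where it occurs, on the parameter $\theta$. We put $\sup\emptyset:=0$.

### 1.3. Known solutions to Zolotarev's problem

For a law $P$ with mean $0$ and covariance $1$, let $\Delta_n(P):=\|P^n-\mathrm N_n\|$. Improving results of Paulauskas, Zolotarev, Ulyanov and Senatov, which he reviews in detail, Mattner (2024, Theorem 1.5) proves for $d=1$ that
$$\Delta_n(P)\le\frac c{\sqrt n}\,(\zeta_1\vee\zeta_3)(P-\mathrm N)\qquad\text{for }n\ge2. \tag{1}$$
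Here $\zeta_r$ is the norm dual to the functions with $r$th derivative bounded by $1$.

The multivariate bounds of this type in Senatov (1998) contain an additional uniform distance on the right. For nonidentical summands, the classical bounds, such as those of Nagaev and Rotar' (1973), involve fractional powers of pseudomoments. None of these estimates comes with a converse for the given summands.

### 1.4. Known lower bounds and arithmetic conditions

Let $d=1$. For a fixed $P$ with finite third moment, Esseen (1956) expressed the limit of $\sqrt n\,\|P^n-\mathrm N_n\|_{\rm K}$ as a skewness term plus a lattice term. Ibragimov (1967) and Rozovskii (1975) studied criteria for given rates and expansions, again for fixed $P$. The leading term method of Hall (1982) determines the order of the error up to an additive power of $n$. For nonidentical summands, the lower bound of Hall and Barbour (1984) has the additive term $\sum\sigma_j^4$. Such remainders can be much larger than the error itself when the summands are nearly normal. Bobkov, Chistyakov and Götze (2013) give a lower bound without remainder, for two identical summands.

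Arithmetic conditions sufficient for rates faster than $n^{-1/2}$ are due to Klartag and Sodin (2012), Angst and Poly (2017), and Dolgopyat and Fernando (2023). Closest to our second term below is Bobkov (2018). For a fixed law on $\mathbb R$ with four moments, he shows that polynomial rates for the Edgeworth approximation are equivalent, up to logarithmic factors, to polynomial lower bounds for $1-|\widehat P(t)|$.

### 1.5. A solution with a matching lower bound, Theorem 1.1

For nonidentical summands, the error of the full sum can be small by cancellation. A sum of $n$ centred exponential variables has an error of order $n^{-1/2}$, and this drops to order $n^{-1}$ if half of them are reflected. We therefore consider, for $\theta\in\,]0,1]$,
$$\Delta(\theta):=\max\{\|P_I-Q_I\|:\Sigma_I\ge\theta\}.$$
Then $\Delta(1)=\|P_1\cdots P_n-\mathrm N\|$ is the usual error. Bounds of Lyapunov, Lindeberg or pseudomoment type also bound $\Delta(\theta)$, up to a factor depending on $\theta$, since standardising one of these subsums is a linear map of norm at most $\theta^{-1/2}$.

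For $\max_j\sigma_j^2\le\theta\le1$ we define the *linear term*
$$L(\theta):=\sup_{C\in\mathcal C}\ \sum_{j=1}^n\big|(M_j\mathrm N_{\theta-\Sigma_j})(C)\big|. \tag{2}$$
With $f_\theta(t):=\max\{\prod_{j\in I}|\widehat P_j(t)|:\Sigma_I\ge\theta\}$, we define the *arithmetic term*
$$A(\theta):=\sup\Big\{\frac{f_\theta(t)}{1+|t|}:\ t\in\mathbb R^d,\ f_\theta(t)>e^{-\theta|t|^2/4}\Big\}. \tag{3}$$
Finally, let $E(\theta):=L(\theta)+A(\theta)$. Each summand in (2) involves just one of the $P_j$, and (3) involves only the moduli of their characteristic functions. Both terms vanish for normal summands.

**Theorem 1.1** (Matching upper and lower bounds). *There is an integer $K=K(d)$ such that, whenever*
$$0<\theta\le 1/K\qquad\text{and}\qquad\max_j\sigma_j^2\le\theta/K, \tag{4}$$
*we have*
$$\Delta(K\theta)\le c\,E(\theta), \tag{5}$$
$$E(K\theta)\le c\,\Delta(\theta), \tag{6}$$
*with $c$ depending only on $d$ and $\theta$.*

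In particular, if $\max_j\sigma_j^2\le K^{-3}$, then
$$\|P_1\cdots P_n-\mathrm N\|\ \le\ c\,E(K^{-1})\ \le\ c'\,\Delta(K^{-2})$$
with $c,c'$ depending only on $d$. So, up to a constant factor, our bound is at least as good as every bound that is inherited by these subsums. For triangular arrays, the factor $K$ disappears from the statement.

**Corollary 1.2** (A Lindeberg–Feller theorem for every rate). *Consider a triangular array with rows as in subsection 1.2 and with $\max_j\sigma_j^2\to0$. Let $(\varepsilon_n)$ be any positive sequence. Then $\Delta(\theta)=O(\varepsilon_n)$ for every $\theta\in\,]0,1]$ iff $L(\theta)+A(\theta)=O(\varepsilon_n)$ for every $\theta\in\,]0,1]$. The same holds with $o$ in place of $O$.*

*Proof.* Apply Theorem 1.1 with $\theta/K$ in place of $\theta$. ∎

For example, let $P_j=\frac12(\delta_{a_j}+\delta_{-a_j})$ with $a_j\in\mathbb R^d$ and $\sum|a_j|^4=O(1/n)$. Taylor's formula gives $L(\theta)=O(1/n)$. Hence the rate $1/n$, which Klartag and Sodin (2012) obtained for typical weights on the line, holds for all large subsums exactly when $A(\theta)=O(1/n)$ for every $\theta$. This is a condition on the products $\prod_{j\in I}|\cos\langle a_j,t\rangle|$ alone.

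We prove (5) in the following sharper form, which retains cancellations.

**Theorem 1.3** (The leading term). *Assume (4), and put $\Lambda:=\sum_j\nu_0(M_j\mathrm N_\theta)$. Then $\Lambda\le c$, and for every $I$ with $\Sigma_I\ge K\theta$ we have*
$$\|P_I-Q_I-G_I\|\le c\,\big(A(\theta)+\Lambda L(\theta)\big),\qquad \|G_I\|\le L(\theta). \tag{7}$$

For identical summands, the setting of (1), no maximum over subsums is needed. For $P$ with mean $0$ and covariance $1$, put
$$E_n(P):=n\,\|(P-\mathrm N)\mathrm N_n\|+\sup\Big\{\frac{|\widehat P(t)|^n}{1+\sqrt n\,|t|}:\ |\widehat P(t)|>e^{-|t|^2/4}\Big\}.$$
These two terms are finite sample counterparts of Esseen's skewness and lattice terms.

**Theorem 1.4** (Identical summands). *There are $K'\in\mathbb N$ and $c$, depending only on $d$, such that every law $P$ on $\mathbb R^d$ with mean $0$ and covariance $1$ satisfies*
$$c^{-1}E_{K'n}(P)\ \le\ \Delta_n(P)\ \le\ c\,E_{\lfloor n/K'\rfloor}(P).$$
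*The first inequality holds for all $n\ge1$, and the second for $n\ge K'$.*

We now return to $\zeta$ distances. Let $\zeta_1(M)$ be the supremum of $|\int h\,dM|$ over the bounded complex-valued $1$-Lipschitz functions $h$. Let $\zeta_{2,3}(M)$ be the supremum over the bounded complex-valued $h\in C^3$ whose second and third derivatives in unit directions have modulus at most $1$. Then $\zeta_{2,3}\le\zeta_3$, and $\zeta_{2,3}(M_j)\le c\int|x|^2\wedge|x|^3\,d|M_j|$ is finite without third moments.

**Corollary 1.5** (Berry–Esseen for nonidentical summands Zolotarev-close to normal). *If $\max_j\sigma_j^2\le K^{-2}$, then*
$$\|P_1\cdots P_n-\mathrm N\|\ \le\ c\sum_{j=1}^n\Big(\sigma_j^2\,\zeta_1(P_j-Q_j)+\zeta_{2,3}(P_j-Q_j)\Big). \tag{8}$$
*For $d=1$ it suffices that $\max_j\sigma_j^2\le\frac12$.*

For identical summands on the line, (8) gives (1) for all $n\ge2$.

Our results have limits. We do not estimate the constants $c$. They depend on the dimension, unlike the constant in the third moment bound of Ling (2026). We also do not claim that $K$ or $K'$ can be replaced by $1$.

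## 2. Theorem 1.1 applied to summands Zolotarev-close to normal

*Proof of Corollary 1.5 assuming Theorem 1.1.* Let $Z$ be the sum in (8). We may assume $Z>0$. In steps 1 and 2 let $\max_j\sigma_j^2\le K^{-2}$, so that (4) holds with $\theta:=1/K$.

**1.** If $\Sigma\ge s>0$, then the second and third derivatives of $y\mapsto\mathrm N_\Sigma(C-y)$ are bounded in terms of $d$ and $s$. Hence
$$\|M_j\mathrm N_\Sigma\|\le c(d,s)\,\zeta_{2,3}(M_j). \tag{9}$$
Taking $s=\theta/2$ gives $L(\theta)\le cZ$.

**2.** Fix $t$, and $I$ with $\Sigma_I\ge\theta$. Put $v_j:=\langle t,\Sigma_jt\rangle\le\sigma_j^2|t|^2$, $u_j:=|\widehat M_j(t)|$ and $b:=8Z(1+|t|)/\theta$. We have $u_j\le|t|\,\zeta_1(M_j)$ and $u_j\le|t|^2(1+|t|)\,\zeta_{2,3}(M_j)$, and therefore
$$\sum_ju_j(1+v_j)\le b\,\theta|t|^2/8 .$$
Call $j\in I$ *good* if $u_j(1+v_j)\le bv_j$. The $v_j$ of the other indices in $I$ sum to at most $\theta|t|^2/8$. Those of the good indices hence sum to at least $7\theta|t|^2/8$.

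A good $j$ satisfies $|\widehat P_j(t)|\le e^{-v_j/2}+b(1\wedge v_j)$. If some good $j$ has $e^{-v_j/2}\le10b$, then $|\widehat P_I(t)|\le11b$. Otherwise every good $j$ satisfies
$$|\widehat P_j(t)|\le e^{-v_j/2}(1+v_j/10)\le e^{-2v_j/5},$$
and then $|\widehat P_I(t)|\le e^{-7\theta|t|^2/20}\le e^{-\theta|t|^2/4}$. Thus $A(\theta)\le88Z/\theta$, and (5) yields (8).

**3.** Now let $d=1$ and $\max_j\sigma_j^2\le\frac12$. Call $j$ *large* if $\sigma_j^2>K^{-2}/2$. The case without large indices has been treated.

Suppose that only the index $1$ is large, and let $J:=\{2,\dots,n\}$. Then $\Sigma_J\in[\frac12,1]$. Standardising this subsum multiplies its contribution to $Z$ by at most $2^{3/2}$, so steps 1 and 2 give $\|P_J-Q_J\|\le cZ$. The claim follows from $P_1P_J-\mathrm N=P_1(P_J-Q_J)+M_1Q_J$ and (9).

Suppose finally that the indices $1$ and $2$ are large, and let $J:=\{3,\dots,n\}$. If $m_i$ bounds the density of $Q_i$, then the convolution inequality of Mattner (2024, Theorem 3.2) gives
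$$\|P_1P_2-Q_1Q_2\|_{\rm K}\le\Big(\sqrt{m_2\,\zeta_1(M_1)}+\sqrt{m_1\,\zeta_1(M_2)}\Big)^2,$$
and this is at most $cZ$. Telescoping and (9) give $\|Q_1Q_2(P_J-Q_J)\|\le cZ$. Adding the two estimates finishes the proof. ∎

**Remark 2.1.** At the end of his section 1, Mattner (2024) asks whether (1) remains true, for $n\ge n_0$, with Nagaev's weight $1+|x|^3$ on the left. This fails for every $n$.

Indeed, take $M\ne0$ with a bounded density supported in $[-1,1]$ and with vanishing moments of orders $0,1,2$. For $a\in\mathbb R$ and small $\varepsilon>0$, the measure $P:=\mathrm N+\varepsilon\delta_aM$ is a standardised law, and $(\zeta_1\vee\zeta_3)(P-\mathrm N)=\varepsilon(\zeta_1\vee\zeta_3)(M)$. In total variation, $P^n-\mathrm N_n=n\varepsilon\,\delta_aM\mathrm N_{n-1}+O(\varepsilon^2)$. Choose $y$ where the distribution function of $M\mathrm N_{n-1}$ is nonzero, and evaluate the weighted error at $x=(a+y)/\sqrt n$. After division by $\varepsilon$ it becomes unbounded, if first $\varepsilon\to0$ and then $a\to\infty$.

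## 3. The convolution inequality Theorem 3.1, and a proof of the upper bounds

In this section we state our main tool and deduce Theorem 1.3, and hence (5), from it. Its proof follows in section 4. The elementary lemmas of section 5 do not depend on the other sections.

We fix
$$p:=2d+3,\qquad q:=p(d+2)+5(d+4),\qquad K:=4d^2q .$$
For $\theta,B\in\,]0,1]$, let $\mathcal H(\theta,B)$ be the class of laws $R$ on $\mathbb R^d$ with $\int|x|^2\,dR\le d$ and
$$|\widehat R(t)|\le e^{-\theta|t|^2/4}\vee B|t|\qquad\text{for all }t\in\mathbb R^d .$$

**Theorem 3.1.** *For $i=1,\dots,q$, let $D_i$ be a difference of two laws in $\mathcal H(\theta,B)$, and suppose that $\|D_i\mathrm N_{2\theta}\|\le\lambda$. Then*
$$\|D_1\cdots D_q\|\le c\,(B+\lambda^2).$$

As in Mattner's proof of his two-factor inequality, we isolate a product of differences by expanding a convolution. All the other terms then have a smooth factor.

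*Proof of Theorem 1.3 assuming Theorem 3.1.* Write $L:=L(\theta)$, $A:=A(\theta)$ and $\ell_j:=M_j\mathrm N_{\theta-\Sigma_j}$. Then $\|\sum_{j\in J}\ell_j\|\le L$ for every index set $J$. Lemma 5.3 gives $\Lambda\le c$. The second inequality in (7) follows from $G_I=(\sum_{j\in I}\ell_j)\mathrm N_{\Sigma_I-\theta}$.

**1.** For an index set $J$ and $z\in[0,1]$, consider the law
$$\Pi_J(z):=\prod_{j\in J}(Q_j+zM_j). \tag{10}$$
It is a polynomial in $z$, with $\Pi_J(0)=Q_J$, $\Pi_J(1)=P_J$ and $\Pi_J'(0)=G_J$. Telescoping gives
$$\nu_0\big((\Pi_J(z)-Q_J)\mathrm N_\theta\big)\le z\Lambda. \tag{11}$$
Since $M_j\mathrm N_\theta=\ell_jQ_j$, we have
$$\Pi_J'(z)\mathrm N_\theta=\sum_{j\in J}\ell_jQ_j\Pi_{J\setminus\{j\}}(z)=\sum_{j\in J}\ell_j\big(\Pi_J(z)-zM_j\Pi_{J\setminus\{j\}}(z)\big).$$
At $z=0$ this shows $\|G_J\mathrm N_\theta\|\le L$. Subtracting the value at $0$ and convolving with $\mathrm N_\theta$, we get
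$$(\Pi_J'(z)-G_J)\mathrm N_{2\theta}=\Big(\sum_{j\in J}\ell_j\Big)(\Pi_J(z)-Q_J)\mathrm N_\theta-z\sum_{j\in J}\ell_j\,(M_j\mathrm N_\theta)\,\Pi_{J\setminus\{j\}}(z).$$
The right hand side has norm at most $2z\Lambda L$. Integration over $z\in[0,1]$ gives
$$\|(P_J-Q_J-G_J)\mathrm N_{2\theta}\|\le\Lambda L,\qquad\|(P_J-Q_J)\mathrm N_{2\theta}\|\le(1+\Lambda)L\le cL. \tag{12}$$

**2.** By Lemma 5.4, we can partition $I$ into $I_1,\dots,I_q$ with
$$\Sigma_{I_i}\ge K\theta/q-qd^2\theta/K\ge3\theta .$$
With $D_i:=P_{I_i}-Q_{I_i}$ we have
$$P_I-Q_I=\sum_{\emptyset\ne S\subseteq\{1,\dots,q\}}\ \prod_{i\in S}D_i\prod_{i\notin S}Q_{I_i},\qquad G_I=\sum_{i=1}^qG_{I_i}Q_{I\setminus I_i}.$$
By (12), the sum of the terms with $\#S=1$ differs from $G_I$ by at most $q\Lambda L$ in norm. Each term with $2\le\#S<q$ contains a factor $(D_i\mathrm N_{2\theta})(D_{i'}\mathrm N_\theta)$. By (11) and (12), its norm is at most $c\Lambda L$.

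**3.** It remains to show that $\|D_1\cdots D_q\|\le c(A+\Lambda L)$. This is trivial for $A\ge\frac13$, so let $A<\frac13$.

Suppose that $f_\theta(t)>e^{-\theta|t|^2/4}$. Then $|t|\ge1$, since otherwise $A>e^{-1/4}/2>\frac13$. Hence $f_\theta(t)\le2A|t|$. It follows that each $P_{I_i}$ belongs to $\mathcal H(\theta,B)$ for every $B\in\,]2A,1]$, and clearly so does each $Q_{I_i}$.

By (11) and (12), Theorem 3.1 applies with $\lambda:=\Lambda\wedge cL$, for which $\lambda^2\le c\Lambda L$. We conclude by letting $B\downarrow2A$. ∎

## 4. Proof of the convolution inequality Theorem 3.1

The first lemma turns a pointwise bound on a characteristic function into an integral bound. The idea that high peaks must be well separated comes from Littlewood–Offord theory; see Halász (1977), Friedland and Sodin (2007), and Rudelson and Vershynin (2009). We count the peaks by the Halász–Montgomery argument.

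**Lemma 4.1.** *If $R\in\mathcal H(\theta,B)$, then $\int_{|t|\le1/B}|\widehat R(t)|^p\,dt\le c$.*

*Proof.* Let $a\in\,]0,1[$ and $S_a:=\{t:|t|\le1/B,\ |\widehat R(t)|>a\}$. Define $r>0$ by $e^{-\theta r^2/4}=a^2/2$. Then $|\widehat R(t)|\le a^2/2$ whenever $r\le|t|\le a^2/(2B)$.

Let $W$ be a cube of diameter $a^2/(2B)$, and let $t_1,\dots,t_k\in S_a\cap W$ have mutual distances at least $r$. Choose $z_l$ of modulus $1$ with $z_l\widehat R(t_l)=|\widehat R(t_l)|$. By the Cauchy–Schwarz inequality,
$$k^2a^2\le\Big|\int\sum_lz_le^{i\langle t_l,x\rangle}\,dR(x)\Big|^2\le\sum_{l,l'}|\widehat R(t_l-t_{l'})|\le k+\frac{k^2a^2}2 .$$
So $k\le2/a^2$. Taking a maximal such family, we see that $S_a\cap W$ has volume at most $c\,r^da^{-2}$.

The ball of radius $1/B$ is covered by $c\,a^{-2d}$ such cubes. Hence
$$\operatorname{vol}S_a\le c\,a^{-2d-2}\big(\log(2/a^2)\big)^{d/2}.$$
Multiply by $pa^{p-1}=pa^{2d+2}$ and integrate over $a$. ∎

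We write $F^\varepsilon$ for the closed $\varepsilon$-neighbourhood of a set $F$. The next lemma has to deal with unbounded convex sets, although no high moments are available.

**Lemma 4.2.** *If $R$ is a convolution of $p(d+1)$ laws from $\mathcal H(\theta,B)$, then $R((\partial C)^\varepsilon)\le c\,(\varepsilon+B)$ for all $C\in\mathcal C$ and $\varepsilon\ge0$.*

*Proof.* We may assume $B\le\varepsilon\le1$. Write $R$ as the law of $Y_0+\dots+Y_d$, where the $Y_i$ are independent and each is the sum of $p$ of the given summands. Then $\mathbb E|Y_i|\le p\sqrt d$.

The concentration inequality of Esseen (1966) states that every random vector $Y$ in $\mathbb R^d$ satisfies
$$\sup_x\mathbb P(|Y-x|\le\varepsilon)\le c\,\varepsilon^d\int_{|t|\le1/\varepsilon}\big|\mathbb Ee^{i\langle t,Y\rangle}\big|\,dt .$$
For $Y=Y_i$, the integral is at most $c$, by Hölder's inequality and Lemma 4.1. Integrating over $x\in F^\varepsilon$, we get $\mathbb P(Y_i\in F)\le c\operatorname{vol}F^\varepsilon$ for every Borel set $F$.

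We also have the standard estimate
$$\operatorname{vol}\{x\in(\partial C)^\varepsilon:|x|\le\rho\}\le c\,\varepsilon(\rho+\varepsilon)^{d-1}\qquad\text{for all }\varepsilon,\rho>0 .$$
To see it, intersect $C$ with the centred ball of radius $\rho+2\varepsilon$, and integrate the surface areas of the inner and outer parallel sets up to distance $\varepsilon$. These sets are convex and lie in a ball of radius $\rho+3\varepsilon$, so their surface areas are at most that of this ball.

Combining the two facts gives, for all $C\in\mathcal C$ and $\rho\ge0$,
$$\mathbb P\big(Y_i\in(\partial C)^\varepsilon,\ |Y_i|\le\rho\big)\le c\,\varepsilon(1+\rho)^{d-1}.$$
Now distinguish which of the $Y_i$ has the smallest norm, and condition on the others. Since $\mathcal C$ is translation invariant, we obtain
$$R((\partial C)^\varepsilon)\le c\,\varepsilon\sum_{i=0}^d\mathbb E\Big(1+\min_{l\ne i}|Y_l|\Big)^{d-1}\le c\,\varepsilon\sum_{i=0}^d\prod_{l\ne i}\mathbb E(1+|Y_l|)\le c\,\varepsilon.\qquad∎$$

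*Proof of Theorem 3.1.* We may assume $\lambda\le1$ and $B\le\frac12$. Write $D_1\cdots D_q=UV$, where $U$ is the product of the first $p(d+1)$ factors and $V$ that of the remaining $p+5(d+4)$.

Fix a smooth even function $\chi:\mathbb R^d\to[0,1]$ that equals $1$ for $|t|\le\frac12$ and vanishes for $|t|\ge1$. For $T\ge1$, let $H_T$ be the signed measure with Fourier transform $\chi(\cdot/T)$. It has total mass $1$, and satisfies $w(H_T)\le c$ and $\int|y|\,d|H_T|(y)\le c/T$.

**1.** The variation measure $|U|$ is dominated by a sum of $2^{p(d+1)}$ laws as in Lemma 4.2. The symmetric difference of $C$ and $C-y$ lies in $(\partial C)^{|y|}$. Hence $\|U(\delta_0-\delta_y)\|\le c(|y|+B)$, and integration with respect to $H_T$ gives
$$\|U(\delta_0-H_T)\|\le c/T\qquad\text{for }1\le T\le1/B. \tag{13}$$

**2.** For each $i$ and $t$, we have $|\widehat D_i(t)|\le2B|t|$ or $|\widehat D_i(t)|\le2e^{-\theta|t|^2/4}$. In the second case, Lemma 5.1 applied to $D_i\mathrm N_{2\theta}$ yields
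$$|\widehat D_i(t)|^9\le c\,\big(|\widehat D_i(t)|e^{-\theta|t|^2}\big)^{3/2}e^{-3\theta|t|^2/8}\le c\,(1+|t|)e^{-3\theta|t|^2/8}\lambda\le c\lambda .$$
So in both cases $|\widehat D_i(t)|\le c(\lambda^{1/9}+B|t|)$.

Let $1\le T\le1/B$. We apply the last estimate to $5(d+4)$ of the factors of $V$. The product of the Fourier transforms of the other $p$ factors is bounded by $2^p$. By Hölder's inequality and Lemma 4.1, its modulus has integral at most $c$ over $\{|t|\le1/B\}$. Therefore
$$\|\widehat{VH_T}\|_{L^2}\le c\,(\lambda^{1/9}+BT)^{5(d+4)} .$$
Since $w(VH_T)\le c$, Lemma 5.2 gives
$$\nu_0(VH_T)\le c\,(\lambda^{1/9}+BT)^{20}\le c\,(\lambda^2+B^2T^2). \tag{14}$$

**3.** Let $m\ge0$ be the largest integer with $2^{m+1}\le1/B$. Taking Fourier transforms shows that
$$\delta_0=H_1+\sum_{k=1}^m(H_{2^k}-H_{2^{k-1}})H_{2^{k+1}}+(\delta_0-H_{2^m}).$$
Convolve this identity with $UV$. In the $k$th summand, apply (13) to $U(H_{2^k}-H_{2^{k-1}})$ and (14) to $VH_{2^{k+1}}$. Use (14) for the first term and (13) for the last. We get
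$$\|UV\|\le c\,(\lambda^2+B^2)+c\sum_{k=1}^m2^{-k}(\lambda^2+4^kB^2)+c\,2^{-m}\le c\,(\lambda^2+B).\qquad∎$$

## 5. Auxiliary results for norms and for covariances

**Lemma 5.1.** *If $w(M)\le v$, then $|\widehat M(t)|^{3/2}\le4\sqrt{2v}\,(1+|t|)\,\|M\|$ for all $t$.*

*Proof.* Projecting onto a line containing $0$ and $t$, we may assume $d=1$. Let $a:=|\widehat M(t)|>0$ and $\rho:=\sqrt{2v/a}\ge1$. The function $h(x):=e^{itx}(1-x^2/\rho^2)_+$ satisfies $|e^{itx}-h(x)|\le x^2/\rho^2$ and $\int|h'|\le2+2\rho|t|$. Integration by parts gives
$$a\le(2+2\rho|t|)\|M\|+v/\rho^2\le2\rho(1+|t|)\|M\|+a/2.\qquad∎$$

The next lemma is a standard inequality of Carlson type.

**Lemma 5.2.** *If $w(M)\le v$ and $\widehat M\in L^2$, then $\nu_0(M)\le c(d,v)\,\|\widehat M\|_{L^2}^{4/(d+4)}$.*

*Proof.* Plancherel's theorem and the Cauchy–Schwarz inequality give $\nu_0(M)\le c\rho^{d/2}\|\widehat M\|_{L^2}+v\rho^{-2}$ for every $\rho>0$. For $M\ne0$, take $\rho=\|\widehat M\|_{L^2}^{-2/(d+4)}$. ∎

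**Lemma 5.3.** *We have $|\widehat M_j(t)|\le\langle t,\Sigma_jt\rangle$, and $w(M_j\mathrm N_s)\le c(d,s)\,\sigma_j^2$ for $s>0$.*

*Proof.* Both $\widehat P_j(t)$ and $\widehat Q_j(t)$ are within $\frac12\langle t,\Sigma_jt\rangle$ of $1$. If $\varphi$ is the density of $\mathrm N_s$, then $M_j\mathrm N_s$ has the density
$$x\mapsto\int\big[\varphi(x-y)-\varphi(x)+\langle y,\nabla\varphi(x)\rangle\big]\,dM_j(y).$$
The modulus of the bracket has integral at most $c(d,s)|y|^2$ with respect to $(1+|x|)^2dx$. This follows from Taylor's formula if $|y|\le1$, and from the triangle inequality otherwise. Finally, $\int|y|^2\,d|M_j|\le2\sigma_j^2$. ∎

The last lemma is a well-known rounding argument; compare Bárány and Grinberg (1981).

**Lemma 5.4.** *Let $\alpha_1,\dots,\alpha_k\ge0$ have sum $1$. Then every index set $I$ has a partition into sets $I_1,\dots,I_k$ such that each $\Sigma_{I_i}-\alpha_i\Sigma_I$ has operator norm at most $kd^2\max_j\sigma_j^2$.*

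*Proof.* Consider the arrays $x_{ij}\ge0$ with $\sum_ix_{ij}=1$ for $j\in I$ and $\sum_{j\in I}x_{ij}\Sigma_j=\alpha_i\Sigma_I$ for $i\le k$. They form a compact polytope, which contains $x_{ij}=\alpha_i$. Apart from nonnegativity, it is defined by at most $\#I+kd^2$ linear equations, so an extreme point has at most that many nonzero entries. For such a point, at most $kd^2$ indices $j$ have more than one nonzero entry. Put each $j$ into some $I_i$ with $x_{ij}>0$. ∎

## 6. Proof of the lower bound in Theorem 1.1

**Lemma 6.1.** *Let $s>0$, and let $R$ be a centred law whose covariance satisfies $\frac34s\le\Sigma\le1$. If $|\widehat R(t)|>e^{-s|t|^2/4}$, then*
$$|\widehat R(t)|^2\le c(d,s)\,(1+|t|)\,\|R-\mathrm N_\Sigma\| .$$

*Proof.* If $s|t|^2\ge\frac12$, then $\widehat{\mathrm N}_\Sigma(t)\le e^{-3s|t|^2/8}\le e^{-1/16}|\widehat R(t)|$. The claim then follows from Lemma 5.1 applied to $R-\mathrm N_\Sigma$.

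Otherwise, as $t\ne0$, there is a $k\in\mathbb N$ with $x:=s|kt|^2\in[\frac18,\frac12]$. From $1-\cos ky\le k^2(1-\cos y)$ we get
$$1-|\widehat R(kt)|^2\le k^2\big(1-|\widehat R(t)|^2\big)\le x/2 .$$
On the other hand, $\widehat{\mathrm N}_\Sigma(kt)^2\le e^{-3x/4}\le1-\frac35x$. Hence $|\widehat R(kt)-\widehat{\mathrm N}_\Sigma(kt)|\ge\frac1{160}$. Lemma 5.1 at the point $kt$ now gives $1\le c(d,s)\|R-\mathrm N_\Sigma\|$, which implies the claim. ∎

*Proof of (6).* Write $\Delta:=\Delta(\theta)\le1$. Step 1 treats the arithmetic term, and steps 2 to 5 treat the linear term.

**1.** Let $\Sigma_I\ge K\theta$ and $|\widehat P_I(t)|>e^{-K\theta|t|^2/4}$, and put $s:=K\theta/2$. By Lemma 5.4, $I$ splits into two parts whose covariances are at least $s-2d^2\theta/K\ge\frac34s\ge\theta$. One of them, say $J$, satisfies $|\widehat P_J(t)|^2\ge|\widehat P_I(t)|$. Lemma 6.1 applies to $P_J$ and gives $|\widehat P_I(t)|\le c(1+|t|)\Delta$. Hence $A(K\theta)\le c\Delta$.

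**2.** Call an index set $J$ *light* if $\sum_{j\in J}\sigma_j^2\le\theta$. The complement of a light $J$ has covariance between $\frac12$ and $1$. By Lemma 5.4 with the weights $3\theta$ and $1-3\theta$, this complement contains a set $I$ with $\theta\le\Sigma_I\le4\theta$. From
$$(P_J-Q_J)Q_I=(P_{I\cup J}-Q_{I\cup J})-P_J(P_I-Q_I)$$
we obtain
$$\|(P_J-Q_J)\mathrm N_{4\theta}\|\le2\Delta\qquad\text{for every light }J. \tag{15}$$

We keep a light $J$ fixed until step 5. All its subsets $J'$ are light, and the law $\Pi_J(z)$ from (10) is a convex combination of the laws $P_{J'}Q_{J\setminus J'}$. Hence
$$\|(\Pi_J(z)-Q_J)\mathrm N_{4\theta}\|\le2\Delta\qquad\text{for }z\in[0,1]. \tag{16}$$
We want to pass from (16) to the derivative at $z=0$. For this we show that, after further smoothing, $\Pi_J$ is within $c\Delta$ of a polynomial of bounded degree.

**3.** We claim that
$$u(t):=\sum_{j\in J}|\widehat M_j(t)|\le c\,\Delta^{2/3}e^{4\theta|t|^2}. \tag{17}$$
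Fix $t$, and put $r_j:=\widehat P_j(t)/\widehat Q_j(t)$. For $J'\subseteq J$ we have $\widehat Q_{J'}(t)\ge e^{-\theta|t|^2/2}$. So (15) and Lemma 5.1 give
$$\Big|\prod_{j\in J'}r_j-1\Big|\le\eta:=c\,\Delta^{2/3}e^{3\theta|t|^2}\qquad\text{for all }J'\subseteq J .$$
If $\eta>\frac12$, then Lemma 5.3 gives $u(t)\le\theta|t|^2\le2\theta|t|^2\eta$, which implies (17).

If $\eta\le\frac12$, then the principal logarithms $z_j:=\log r_j$ satisfy $|z_j|\le2\eta$. By induction on $\#J'$, we even have $|\sum_{j\in J'}z_j|\le2\eta$ for all $J'\subseteq J$. Indeed, adding one index gives a sum of modulus at most $4\eta<\pi$. This sum is therefore the principal logarithm of the corresponding product, and so has modulus at most $2\eta$.

Choosing $J'$ according to the signs of the real and of the imaginary parts, we get $\sum_{j\in J}|z_j|\le8\eta$. Since $|\widehat M_j(t)|\le|e^{z_j}-1|\le2|z_j|$, inequality (17) follows.

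**4.** Let $k:=d+4$, and let $\Gamma(z)$ be the Taylor polynomial of $\Pi_J$ at $0$ of degree $k-1$, that is,
$$\Gamma(z)=\sum_{J'\subseteq J,\ \#J'<k}z^{\#J'}\,Q_{J\setminus J'}\prod_{j\in J'}M_j .$$
Put $W(z):=(\Pi_J(z)-\Gamma(z))\mathrm N_{10k\theta}$ for $z\in[0,1]$.

On $[0,1]$, the $k$th derivative of $z\mapsto\widehat{\Pi_J(z)}(t)$ has modulus at most $u(t)^k$. Taylor's formula and (17) therefore give
$$|\widehat{W(z)}(t)|\le c\,\Delta^{2k/3}e^{-k\theta|t|^2}.$$
Pairing each $M_j$ in $\Gamma(z)$ with one factor $\mathrm N_\theta$ and using Lemma 5.3, we also get
$$w(W(z))\le c\sum_{i=0}^{k-1}\Big(\sum_{j\in J}w(M_j\mathrm N_\theta)\Big)^i\le c .$$
Lemma 5.2 now yields $\nu_0(W(z))\le c\Delta^{8/3}\le c\Delta$.

Together with (16), this shows that for each $C\in\mathcal C$ the real polynomial
$$z\mapsto\big((\Gamma(z)-Q_J)\mathrm N_{10k\theta}\big)(C)$$
is bounded in modulus by $c\Delta$ on $[0,1]$. Its degree is less than $k$, so its coefficients are bounded by $c\Delta$ as well. For the linear coefficient this means $\|G_J\mathrm N_{10k\theta}\|\le c\Delta$. As $K\ge10k+1$ and $\Sigma_J\le\theta$, we conclude that
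$$\Big\|\sum_{j\in J}M_j\mathrm N_{K\theta-\Sigma_j}\Big\|=\|G_J\mathrm N_{K\theta-\Sigma_J}\|\le c\Delta\qquad\text{for every light }J. \tag{18}$$

**5.** Given $C\in\mathcal C$, split $\{1,\dots,n\}$ into two classes according to the sign of $(M_j\mathrm N_{K\theta-\Sigma_j})(C)$. Since $\sum_j\sigma_j^2=d$ and $\sigma_j^2\le\theta/2$, each class is a disjoint union of at most $2d/\theta+1$ light sets. Applying (18) to each of these sets gives $L(K\theta)\le c\Delta$. ∎

This completes the proof of Theorem 1.1.

## 7. Proof of Theorem 1.4 about identical summands

Let $K':=dK^2$.

**1. The upper bound.** Let $n\ge K'$, $m:=\lfloor n/K'\rfloor$ and $\theta:=1/K$. Let each $P_j$ be the image of $P$ under $x\mapsto x/\sqrt n$. Then (4) holds, and we have $m\le\theta n-1$ and $n\le2K'm$. By scale invariance of $\|\cdot\|$,
$$L(\theta)=n\,\|(P-\mathrm N)\mathrm N_{\theta n-1}\|\le2K'\,m\,\|(P-\mathrm N)\mathrm N_m\|.$$
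Further, $f_\theta(\sqrt n\,t)\le|\widehat P(t)|^{\theta n}$. So if $\sqrt n\,t$ is admitted in (3), then $|\widehat P(t)|>e^{-|t|^2/4}$, and $A(\theta)$ is at most the second term of $E_m(P)$. Now (5) gives $\Delta_n(P)\le cE_m(P)$.

**2. The lower bound for the arithmetic term.** Let $n\ge1$ and $\Delta:=\Delta_n(P)$. Apply Lemma 6.1 with $s=1$ to the law of the standardised sum. It gives
$$|\widehat P(t)|^{2n}\le c\,(1+\sqrt n\,|t|)\,\Delta\qquad\text{whenever }|\widehat P(t)|>e^{-|t|^2/4}.$$
So the second term of $E_{K'n}(P)$ is at most $c\Delta$.

**3. The lower bound for the linear term.** Let $R$ be the image of $P$ under $x\mapsto x/\sqrt n$. Put
$$Q:=\mathrm N_{1/n},\qquad M:=R-Q,\qquad D:=R^n-\mathrm N,\qquad g:=\widehat{\mathrm N}.$$
Then $\|D\|=\Delta$, and $u(t):=n|\widehat M(t)|\le|t|^2$.

Suppose first that $|\widehat D|\le g/2$ on the segment from $0$ to $t$. By continuity, $\widehat R/\widehat Q$ is there the principal $n$th root of $1+\widehat D/g$. Hence $u(t)\le2|\widehat D(t)|/g(t)$.

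Otherwise the segment contains a point $t'$ with $2|\widehat D(t')|>g(t')\ge g(t)$, and then $u(t)\le2|t|^2|\widehat D(t')|/g(t)$. In both cases, Lemma 5.1 gives
$$u(t)\le c\,\Delta^{2/3}e^{|t|^2}.$$

Consider the law $V:=\frac1n\sum_{j=0}^{n-1}R^jQ^{n-1-j}$, for which $D=nMV$. The signed measure $W:=Q^{n-1}-V$ satisfies $|\widehat W|\le u$ and $w(W)\le c$. With $k:=d+4$, Lemma 5.2 therefore gives $\nu_0(W^k\mathrm N_{3k})\le c\Delta^{8/3}\le c\Delta$.

We have $Q^{(n-1)k}-W^k=VY$, where $Y:=\sum_{i=0}^{k-1}Q^{(n-1)(k-1-i)}W^i$ satisfies $\nu_0(Y)\le2^k$. Hence
$$nMQ^{(n-1)k}=DY+nMW^k .$$
Convolving with $\mathrm N_{3k+1}$ and using Lemma 5.3, we obtain
$$n\,\|M\mathrm N_{4k+1}\|\le2^k\Delta+\nu_0(nM\mathrm N)\,\nu_0(W^k\mathrm N_{3k})\le c\Delta .$$
Since $K'\ge4k+1$, undoing the scaling shows that the first term of $E_{K'n}(P)$ is at most $c\Delta$. ∎
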